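# An infinite-order phase transition for percolation on the canopy tree times a lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** A large finite piece of a nonamenable graph has a positive fraction of its vertices near its boundary, so its local limit differs from the graph itself. For the product $T\times\mathbb Z^d$ of a regular tree and a lattice, truncating the tree leads to the limit $\mathcal C\times\mathbb Z^d$, where $\mathcal C$ is the canopy tree. Benjamini asked whether the critical probability of such a limit is the uniqueness threshold $p_u$ of the original graph, and how percolation behaves there.

For every tree of degree at least three and every $d\ge1$, we show that $\mathcal C\times\mathbb Z^d$, $\mathcal C\times\mathbb N^d$ and the local limit of balls in $T\times\mathbb Z^d$ all have critical probability $p_u$, with no infinite cluster at criticality. We then show that the transition has infinite order: the percolation probability at $p_u+\varepsilon$ is at most $\exp(-c/\sqrt\varepsilon)$. For $d\ge3$ we prove the matching lower bound $\exp(-C/\sqrt\varepsilon)$, and we show that the mean cluster size is finite at the critical point.

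## 1. Introduction

On $\mathbb Z^d$, a large box acquires a giant cluster at the parameter where the lattice acquires an infinite one. On nonamenable graphs the two events separate. The $(b+1)$-regular tree has infinite clusters once $p>1/b$, while a large ball in it has no giant cluster for any $p<1$. The value $1$ is also the *uniqueness threshold* $p_u$ of the tree, that is, the infimum of the parameters at which there is exactly one infinite cluster.

Benjamini [3] asked whether $p_u$ agrees in general with the critical probability of the local limit of large finite pieces of the graph. He singled out the product of a tree and a line, which Grimmett and Newman [8] introduced as the first example with $p_c<p_u<1$. He asked how the corresponding limit behaves at its critical point, whether the products of the canopy tree with $\mathbb Z$ and with $\mathbb N$ have the same critical probability, and for a proof that the latter does not percolate at criticality. This paper answers these questions for $T\times\mathbb Z^d$ and determines the order of the transition.

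### 1.1. The model

Fix $b\ge2$ and $d\ge1$. Let $T$ be the $(b+1)$-regular tree, and let $p_u\in(0,1)$ be the uniqueness threshold for Bernoulli bond percolation on the Cartesian product $T\times\mathbb Z^d$.

Let $B_N$ be the rooted tree of depth $N$ in which every non-leaf has $b$ children. A vertex $x$ at depth $|x|$ has *height* $\operatorname{ht}(x)=N-|x|$. Identify $B_N$ with the subtree below one child of the root of $B_{N+1}$. The union of these trees is the *canopy tree* $\mathcal C$, and we write $r_N\in\mathcal C$ for the root of $B_N$.

The height of a uniform vertex of $B_N$ is asymptotically geometric. Writing $K(r_n,0)$ for the cluster of $(r_n,0)$ in $\mathcal C\times\mathbb Z^d$, the percolation probability and the susceptibility of the local limit are therefore

$$\theta(p)=\sum_{n\ge0}\frac{b-1}{b^{n+1}}\,\mathbb P_p\big(|K(r_n,0)|=\infty\big),\qquad \chi(p)=\sum_{n\ge0}\frac{b-1}{b^{n+1}}\,\mathbb E_p|K(r_n,0)|.$$

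We also consider the *wedge* $W\subset\mathcal C\times\mathbb Z^d$ induced by the pairs $(x,h)$ with $h\in\mathbb N^d$ and $\|h\|_1\le\operatorname{ht}(x)$, where $\mathbb N=\{0,1,\dots\}$.

### 1.2. Main results

**The critical point.** We first locate the transition.

**Theorem 1.1 (Critical probability of the local limit).** *Let $H$ be a connected graph with $W\subseteq H\subseteq\mathcal C\times\mathbb Z^d$. Then $p_c(H)=p_u$, and at $p=p_u$ all clusters of $H$ are almost surely finite.*

**Remark 1 (Graphs covered).** The theorem applies to $\mathcal C\times\mathbb Z^d$ and $\mathcal C\times\mathbb N^d$. It also applies to the local limit of balls in $T\times\mathbb Z^d$, whose underlying graph is $\{(x,h):\|h\|_1\le\operatorname{ht}(x)\}$.

**The order of the transition.** Our main result shows that $\theta$ vanishes faster than every power of $p-p_u$.

**Theorem 1.2 (Essential singularity).** *There are $c,C\in(0,\infty)$, depending only on $b$ and $d$, such that the following hold for all small $\varepsilon>0$.*

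*(a) For every $d\ge1$, $\;0<\theta(p_u+\varepsilon)\le\exp(-c/\sqrt\varepsilon)$.*

*(b) For $d\ge3$, $\;\theta(p_u+\varepsilon)\ge\exp(-C/\sqrt\varepsilon)$.*

**Theorem 1.3 (Finite critical susceptibility).** *For $d\ge3$, $\chi(p_u)<\infty$.*

**Remark 2 (Contrast with transitive graphs).** On a transitive graph the susceptibility diverges at $p_c$, and the percolation probability grows at least linearly above $p_c$ [1, 6]. Both properties fail here.

### 1.3. Contributions of this paper

(a) **Benjamini's questions.** Absence of percolation for $p\le p_u$ can also be deduced from the work of Hutchcroft and Pan [11]. The main content of Theorem 1.1 is that even the wedge percolates at every $p>p_u$.

(b) **An essential singularity without exact solvability.** Singularities of the form $\exp(-\Theta(1)/\sqrt\varepsilon)$ are said to be of Berezinskii–Kosterlitz–Thouless (BKT) type. They were proved for growing random graphs, whose local limits are branching processes [4, 18], and derived for hierarchical networks with an exact renormalization map [15, 17]. Our graph is deterministic, has bounded degree and has no such exact description. We do not assume that $b$ or $d$ is large.

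### 1.4. Proof outline

**Tame trees.** Let $G(x,y)$ be the expected number of points of $\{y\}\times\mathbb Z^d$ in the cluster of $(x,0)$. We call a tree *tame* if $G(x,y)\le Ab^{-2k/5}$ at distance $k$, and let $p_N$ be the last parameter at which $B_N$ is tame. For a suitable large $A$, we show that at $p_N$ some crossing of bounded length is more likely than it can be at $p_u$. Hence $p_N>p_u$. This leads to the sharp critical bound $G(x,y)\le Cb^{-k/2}$.

**The upper bound.** The critical bound shows that the matrix $G$ on $B_N$ has norm $O(N^2)$. Thus $B_N\times\mathbb Z^d$ is subcritical up to $p_u+c/N^2$. Reaching height $N$ is then exponentially unlikely.

**The lower bound.** The likely crossing at $p_N$ lets clusters descend into subtrees and return at many distinct points. These returns sustain a climb along the canopy, which gives $\theta(p_N)\ge e^{-CN}$. For $d\ge3$ we prove the Riccati inequality $\partial_pG\ge cG^2$ on tame trees. Since the top eigenvalue of $G$ at $p_u$ is at least $cN^2$, tameness is lost by $p_u+C/N^2$.

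**Organization of this paper.** Section 2 develops the basic estimates for tame trees. Section 3 contains the critical bound and the upper bound on $\theta$. Section 4 constructs infinite clusters and completes the proofs of Theorems 1.1 and 1.2(a). The Riccati inequality is proved in Section 5, and Theorems 1.2(b) and 1.3 in Section 6.

### 1.5. Discussion

**Related literature.**

(a) **Percolation on $T\times\mathbb Z^d$.** Schonmann [19] proved nonuniqueness at $p_u$ on $T\times\mathbb Z$. The closest work to ours is that of Hutchcroft and Pan [11]. They identify $p_u$ with the threshold for Hutchcroft's tilted susceptibility [10], and prove a point-to-fiber bound $C_pb^{-k/2}$ for $p<p_u$. We need a bound on expected counts at $p_u$ itself, as well as quantitative control above $p_u$.

(b) **Transitions out of a critical phase.** Nogawa and Hasegawa [17] distinguish power-law, BKT and abrupt transitions. Their simulations on enhanced binary trees indicate an abrupt one [16]. Theorem 1.2 places truncated trees times $\mathbb Z^d$, $d\ge3$, in the BKT class. Our scale $N^{-2}$ is the analogue of the critical window of width $(\log n)^{-2}$ in growing random graphs [12].

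(c) **Techniques.** We use the tree-graph and open-triangle arguments of [1, 2], the finite-set criterion of [6], and a continuity bootstrap in the spirit of [9]. Descending and returning is the backscattering idea of [13, 19, 11], which we combine with Lyons's second-moment method on trees [14]. The kinks of Section 5 are a variant of the break points of Ornstein–Zernike theory [5].

**What is not proved.** We do not obtain the matching lower bound for $d\in\{1,2\}$ or for the wedge, nor the constant in the exponent. Benjamini's question for general Cayley graphs is not addressed.

**Notation.** For tree vertices, $|x-y|$ is the distance, $[x,y]$ is the geodesic, and $|z-Y|$ is the distance to a set $Y$. The *fiber* of $x$ is $[x]=\{x\}\times\mathbb Z^d$. A *straight path* is a path of the form $[x,y]\times\{h\}$. We set $\Lambda_R=[-R,R]^d\cap\mathbb Z^d$. Unless stated otherwise, $c$ and $C$ are positive finite constants that depend only on $b,d$ and may change from line to line. For the Harris and BK inequalities and Russo's formula, see [7].

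## 2. Fiber susceptibilities and tame trees

This section shows that a weak exponential bound on $G$ makes it multiplicative up to constants.

### 2.1. Basic inequalities

For a subtree $S\subseteq T$ and percolation on $S\times\mathbb Z^d$, put

$$\tau_S(x,y;h)=\mathbb P\big((x,0)\leftrightarrow(y,h)\big),\quad G_S(x,y)=\sum_h\tau_S(x,y;h),\quad P_S(x,y)=\mathbb P\big((x,0)\leftrightarrow[y]\big).$$

We allow the parameter of an edge to depend on its projection to $S$, and write $G_S^p$ when all parameters equal $p$. The model is invariant under all symmetries of $\mathbb Z^d$. Hence $\tau_S$ is even in $h$ and $G_S$ is symmetric.

Given a bi-infinite geodesic $(v_i)$ in $T$, the *level* of a vertex is the index of the nearest $v_i$. We write $S[i,j]$ for the part of $S$ with levels in $[i,j]$, and $T^M$ for the set of vertices within distance $M$ of the geodesic.

**Splitting.** By the BK inequality, self-avoiding paths that visit $[w]$ contribute at most $G_S(x,w)G_S(w,y)$ to $G_S(x,y)$. Suppose that $w\in[x,y]$, and that a subtree $S'\subseteq S$ contains $w$ and the component of $x$ in $S\setminus\{w\}$. Cutting at the first visit to $[w]$ gives

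$$G_S(x,y)\le G_{S'}(x,w)\,G_S(w,y).\tag{2.1}$$

Let $Z$ be the number of points of $[y]$ connected to $(x,0)$. The tree-graph inequality [1] gives

$$\mathbb E Z^2\le\sum_{z\in S}G_S(x,z)\,G_S(z,y)^2.\tag{2.2}$$

**Gluing.** Let $ww'$ be an edge of $[x,y]$ with parameter $p$, whose removal splits $S$ into $S'\ni x,w$ and $S''\ni w',y$. Then

$$G_S(x,y)\ge p\,G_{S'}(x,w)\,P_{S''}(y,w').\tag{2.3}$$

To see this, let each point of $[y]$ that is connected to $[w']$ over $S''$ select a point of $[w']$ in its cluster, by a translation-covariant rule. Every point of $[w']$ is selected $P_{S''}(y,w')$ times on average. Independently, $(x,0)$ reaches on average $pG_{S'}(x,w)$ points of $[w']$ through $S'$ and one further edge. This proves (2.3).

**Sprinkling.** Percolation at $p+\varepsilon$ is the union of independent percolations at $p$ and $\varepsilon/(1-p)$. Cutting a path at its sprinkled edges gives the matrix inequality

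$$G_S^{p+\varepsilon}\le\sum_{n\ge0}\Big(\frac{\varepsilon}{1-p}\,G_S^pJ\Big)^nG_S^p,\tag{2.4}$$

where $J$ is the adjacency matrix of $S$ plus $2d$ times the identity. Also, $G_S^p$ and $P_S$ are left-continuous in $p$, being increasing limits of increasing polynomials. For finite $S$, it follows that $G_S^p$ is finite and continuous on an interval $[0,p(S))$ and diverges at its right end.

Fix an end of $T$ and the associated height function, so that each vertex has one neighbor above it. Regard $B_N$ as a vertex together with $N$ generations of descendants. Define the submultiplicative norm

$$\|M\|=\sup_x\sum_yM(x,y)\,b^{(\operatorname{ht}(y)-\operatorname{ht}(x))/2}.$$

We use the following result.

**Theorem 2.1 (Hutchcroft and Pan [11]).** $\;p_u=\sup\{p:\|G_T^p\|<\infty\}$.

Since $\|J\|\le2\sqrt b+2d$, (2.4) shows that $\|G_T^{p_u}\|=\infty$.

### 2.2. Multiplicativity on tame trees

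Set $\rho=b^{-2/5}$.

**Definition 2.2 (Tame tree).** A finite tree $S$ is *$A$-tame* if $G_S(x,y)\le A\rho^{|x-y|}$ for all $x,y\in S$, and all edge parameters lie in $[p_u/2,\,1-1/A]$.

When all parameters equal $p$, the condition $p\le1-1/A$ follows from the bound on $G_S$, because $G_S(x,x)\ge1/(1-p)$. Subtrees of a tame tree are tame.

For any subtree $Y$, at most $2b^r$ vertices lie at distance $r$ from $Y$ and have a given projection on $Y$. We repeatedly sum over such vertices using

$$\sum_{r\ge0}b^r\rho^{3r}<\infty.\tag{2.5}$$

For example, projecting $z$ onto $[x,y]$ in (2.2) gives, on an $A$-tame tree,

$$\mathbb EZ^2\le CA^3\rho^{|x-y|}.\tag{2.6}$$

**Lemma 2.3 (Multiplicativity).** *There is $C_A<\infty$ such that, for every $A$-tame $S$, all $x,y\in S$ and all $w\in[x,y]$,*

$$G_S(x,y)\le C_AP_S(x,y),\qquad G_S(x,w)G_S(w,y)\le C_AG_S(x,y),\qquad\mathbb EZ^2\le C_AG_S(x,y).$$

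*Proof.* Constants here may depend on $A$. Let $R<\infty$ be the maximum of $G_{S_1}(x,y)/P_{S_1}(x,y)$ over subtrees $S_1\subseteq S$ and ordered pairs $x,y\in S_1$. By considering a straight path, the ratio at distance at most $i$ is bounded by $R_i=\min\{R,A(p_u/2)^{-i}\}$.

Let $w\in[x,y]\setminus\{y\}$, and let $w',S',S''$ be as in (2.3). By (2.1), we have $G_S(x,w)\le AG_{S'}(x,w)$ and $G_S(w,y)\le AG_{S''}(y,w')$. Then (2.3) yields

$$G_S(x,w)G_S(w,y)\le CR_{|w-y|}\,G_S(x,y).\tag{2.7}$$

This also holds for $w=y$. Projecting $z$ onto $[x,y]$ in (2.2), and using (2.1) and (2.5), we obtain

$$\mathbb EZ^2\le C\sum_{w\in[x,y]}G_S(x,w)G_S(w,y)^2\le CG_S(x,y)\sum_{i\ge0}\rho^iR_i.\tag{2.8}$$

Now $P_S(x,y)\ge(\mathbb EZ)^2/\mathbb EZ^2$, and the same argument applies to every subtree. Thus $R\le C\sum_i\rho^iR_i$. Choose $i_0$ with $C\sum_{i>i_0}\rho^i\le1/2$. The terms with $i\le i_0$ are bounded, so $R\le C'+R/2$. Hence $R$ is bounded, and (2.7) and (2.8) give the other two claims. ∎

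Applying (2.1) at both ends of the geodesic, we also get, for $A$-tame $S$,

$$G_S(v_0,v_k)\le A^2G_{S[0,k]}(v_0,v_k)\le A^2C_A\,P_{S[0,k]}(v_0,v_k).\tag{2.9}$$

## 3. Critical estimates and the upper bound

Define the crossing probabilities

$$\pi_k(p)=p\,P_{T[0,k-1]}(v_0,v_{k-1}),\qquad k\ge1,$$

and define $\pi_k^M(p)$ in the same way with $T^M$ in place of $T$. Consecutive groups of levels are independent, so both sequences are supermultiplicative, as in [11]. Hence there is $\kappa<\infty$ with

$$\pi_k(p_u)\le e^{-\kappa k}\quad\text{for all }k,\qquad\pi_k(p_u)^{1/k}\to e^{-\kappa}.\tag{3.1}$$

For $p<p_u$, we have $\pi_k(p)\le\|G_T^p\|\,b^{-(k-1)/2}$. By Theorem 2.1 and supermultiplicativity, this improves to $\pi_k(p)\le b^{-k/2}$. Left-continuity gives $\kappa\ge\frac12\log b$.

For $A>1$, let $p_N$ be the smallest $p$ at which $\max_{x,y}G^p_{B_N}(x,y)\rho^{-|x-y|}$ equals $A$. It exists by the continuity noted after (2.4). The main result of this section is the following.

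**Proposition 3.1 (Loss of tameness forces a likely crossing).** *There are $A,D,L_0<\infty$ and $\delta>0$ with the following property. For every $N\ge1$, the tree $B_N$ is $A$-tame at $p_N$, and for some $L\le L_0$,*

$$\pi_L^{2N+D}(p_N)\ge e^{-(\kappa-\delta)L}.\tag{3.2}$$

### 3.1. Crossings of bounded range

Part (a) of the next lemma is a version of the flat-connection estimate in [11].

**Lemma 3.2 (Flat crossings and crossings from large sets).** *Let $p\in(0,1)$ and $a>0$, and suppose that $\pi_L(p)>e^{-aL}$ for some $L$. Then there are $p'<p$, $D<\infty$ and $c_0\in(0,1)$ such that the following hold at all parameters at least $p'$, for all $k\ge0$.*

*(a) With probability at least $c_0e^{-ak}$, $(v_0,0)\leftrightarrow(v_k,0)$ in $T^D[0,k]\times\Lambda_D$.*

*(b) If $v_0,v_k\in B_N$, then with probability at least $c_0e^{-ak}$, $(v_0,0)\leftrightarrow(v_k,0)$ in $B_N[0,k]\times\mathbb Z^d$.*

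*(c) Any $V\subseteq[v_0]$ with $|V|\ge e^{ak}/c_0$ is connected to $[v_k]$ with probability at least $1/2$, using only edges of $T^D[0,k]\times\mathbb Z^d$ that have an endpoint at a positive level.*

*Proof.* Replacing $L$ by a multiple, assume that $\pi_L(p)>4e^{-aL}$. Consider the event that $(v_L,t)$ is connected to $[v_0]$ in $T^R[0,L]\times(t+\Lambda_R)$ without using edges inside level $0$. For some $R$ and $p'<p$, it has probability $q\ge3e^{-aL}$ at $p'$. On this event, let $\psi(t)$ be a point of $[v_0]$ so reached, chosen covariantly. By monotonicity it suffices to work at $p'$.

(a) Concatenate $j$ such connections. By pigeonhole, some fixed displacement in $\Lambda_{jR}$ is achieved with probability at least $q^j/|\Lambda_{jR}|$, and so is its negative. Thus $2jL$ levels are crossed with zero displacement with probability at least $q^{2j}/|\Lambda_{jR}|^2$. Fix $j$ so that this exceeds $e^{-2jLa}$. Concatenate these crossings, and finish with a straight path of bounded length.

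(b) All but $O(D)$ vertices of a geodesic in $B_N$ have depth and height at least $D$, and these vertices form at most two intervals. Use (a) on the intervals and straight paths elsewhere.

(c) For finite $V$, the set $V'=\{t:\psi(t)\in V\}$ has mean size $q|V|$, by translation invariance. Its size has variance at most $|\Lambda_{2R}|q|V|$, by finite-range dependence. Hence $|V'|\ge e^{-aL}|V|$ except with probability $O(1/|V|)$. Iterate this $\lfloor k/L\rfloor$ times. The failure probabilities are bounded by a geometric series with sum $O(c_0)$, and at least $1/c_0$ points remain. For small $c_0$, one of them crosses the last levels by a straight path with probability close to one. ∎

### 3.2. Proof of Proposition 3.1

The constants $C_1,\dots,C_4$ below depend only on $b$ and $d$. Fix $\delta\le\min\{1,(\log b)/20,1/(4C_4)\}$, so that $\rho\ge e^{-(\kappa-2\delta)}$. Apply Lemma 3.2 at $p_u$ with $a=\kappa+\delta$, taking $p'\ge p_u/2$. Let $A$ be large in terms of $\delta$.

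In particular we take $A>\|G_T^{p'}\|$. This ensures $p_N>p'$, so $S=B_N$ is $A$-tame at $p_N$. We work at $p_N$ and pick $x,y$ with $G_S(x,y)=A\rho^k$, where $k=|x-y|$. Let $k_0$ be large in terms of $A$.

*Case 1: $k\ge k_0$.* Cut $[x,y]$ into segments with lengths in $[k_0,2k_0)$. By (2.1), one segment, of length $l$ say, has $G_S\ge\rho^l$ between its endpoints. By (2.9), $\pi_{l+1}^{2N}\ge c(A)\rho^l$. This gives (3.2) with $L=l+1$ when $k_0$ is large.

*Case 2: $k<k_0$.* Choose $C_1$ so that $j=\lceil C_1\log A\rceil$ satisfies $\rho^{2j}\le1/(4A)$. Prolong $[x,y]$ inside $S$ by $j$ steps at each end, stopping early at a leaf. Call the new endpoints $x',y'$, and write $|x'-y'|=k+j'$, where $j'\le2j$. Extend the geodesic to a bi-infinite one in $T$ that leaves $S$ at any endpoint which is a leaf. Let $S'$ be the part of $S$ with levels between those of $x'$ and $y'$.

A path that leaves $S'$ visits the fiber of an endpoint where the prolongation has full length $j$. Therefore

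$$G_{S'}(x,y)\ge A\rho^k-2A^2\rho^{k+2j}\ge A\rho^k/2.$$

By Lemma 3.2(b) and the Harris inequality,

$$G_{S'}(x',y')\ge g:=c(\delta)A\rho^ke^{-(\kappa+\delta)j'}.$$

Let $Z$ count the points of $[y']$ connected to $(x',0)$ over $S'$, and put $m=2\mathbb EZ^2/g$. By (2.6), $m\le A^{C_2}$ for large $A$. Moreover,

$$\sum_{1\le n\le m}\mathbb P(Z\ge n)\ge\mathbb EZ-\mathbb EZ^2/m\ge g/2.$$

Thus some $n\le m$ satisfies $\mathbb P(Z\ge n)\ge g/(2n(1+\log m))$.

Let $i\ge0$ be the largest integer with $e^{(\kappa+\delta)i}\le c_0n$, or $i=0$ if there is none. Then $i\le C_3\log A$ and $1/n\ge c(\delta)e^{-(\kappa+\delta)i}$. On $\{Z\ge n\}$, Lemma 3.2(c) continues the connection through $i$ fresh levels with probability at least $1/2$. With $L=k+j'+i+1$, we have $L-k\le C_4\log A$, and so

$$\pi_L^{2N+D}\ge c(\delta)\frac{A}{\log A}\,\rho^ke^{-(\kappa+\delta)(L-k)}\ge c(\delta)\frac{\sqrt A}{\log A}\,e^{-(\kappa-\delta)L}.$$

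This gives (3.2) for large $A$. In both cases $L$ is bounded independently of $N$. ∎

From now on $A$ is fixed as in Proposition 3.1, and *tame* means $A$-tame.

### 3.3. Decay at the uniqueness threshold

**Proposition 3.3 (Critical decay).** *We have $p_N>p_u$ for all $N$, $\kappa=\frac12\log b$, and*

$$G_T^{p_u}(x,y)\le Cb^{-|x-y|/2}.\tag{3.3}$$

*Proof.* Comparing (3.1) with (3.2) gives $p_N>p_u$. Hence every finite subtree of $T$ is tame at $p_u$. By (2.9) and monotone convergence, $G_T^{p_u}(v_0,v_k)\le Ce^{-\kappa k}$.

At most $b^{k-i}$ vertices are reached from $x$ by a geodesic with $i$ steps up and $k-i$ steps down. Thus

$$\infty=\|G_T^{p_u}\|\le C\sum_k(k+1)b^{k/2}e^{-\kappa k},$$

which forces $\kappa\le\frac12\log b$. ∎

*Proof of the upper bound in Theorem 1.2(a).* The same count and (3.3) give $\|G_{B_N}^{p_u}\|\le CN^2$. By (2.4), this bound persists at $p_u+\varepsilon$, with a larger $C$, for $N=\lfloor c/\sqrt\varepsilon\rfloor$. All clusters of $B_N\times\mathbb Z^d$ are then finite. Hence, for $n\le N$,

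$$\mathbb P_{p_u+\varepsilon}\big(|K(r_n,0)|=\infty\big)\le G_{B_N}^{p_u+\varepsilon}(r_n,r_N)\le CN^2b^{-(N-n)/2}.$$

Summing over $n$ gives $\theta(p_u+\varepsilon)\le CN^2b^{-N/2}$, as required. In particular, $\theta(p_u)=0$. ∎

## 4. From likely crossings to an infinite cluster

In this section we work at $p=p_N$, with $N\ge1$.

**Proposition 4.1 (Percolation at the loss of tameness).** *We have $\theta(p_N)\ge e^{-CN}$. Moreover, at $p_N$ the wedge $W$ has an infinite cluster with positive probability.*

The proof rests on the following estimate, in which $o$ denotes the root.

**Lemma 4.2 (Many returns to the root fiber).**

*(a) For every $m\ge1$, with probability at least $c$, the cluster of $(o,0)$ in $B_{CNm}\times\mathbb Z^d$ contains at least $m$ points of $[o]$.*

*(b) There are $c_N,C_N,D_N$ such that, for every $t$ on the first coordinate axis, $(o,0)\leftrightarrow(o,t)$ in $B_{C_N(|t|+1)}\times([0,t]+\Lambda_{D_N})$ with probability at least $c_N>0$.*

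### 4.1. Climbing the canopy

*Proof of Proposition 4.1 subject to Lemma 4.2.* Put $m_n=\lfloor n/(C_0N)\rfloor$, where $C_0$ is so large that Lemma 4.2(a) with $m=m_n$ applies below every vertex of height at least $n/2$. Let

$$s_n=\lceil\sqrt{m_n}\rceil,\qquad i=i_n=\Big\lfloor\frac{\log m_n}{4\log(1/p_u)}\Big\rfloor,$$

so that $p^i\ge m_n^{-1/4}$.

Step $n$ starts from a set $V\subset[r_n]$ of $s_n$ points and tries to connect it to $s_{n+1}$ points of $[r_{n+1}]$. Fix a child $u\ne r_{n-1}$ of $r_n$, and consider the $b^i$ vertices $z$ lying $i$ generations below $u$. The step has three stages.

1. For each $z$, find an open straight path from $V$ to $[z]$. This fails with probability at most $b^i\exp(-s_np^{i+1})$.
2. Find a $z$ whose entry point is connected, over the subtree of $z$, to $m_n$ points of $[z]$. The subtrees are disjoint, so this fails with probability at most $(1-c)^{b^i}$.
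3. At least $m_n-s_n$ of these points have lattice coordinates that do not occur in $V$. Their straight paths to $[r_{n+1}]$ are disjoint and unexamined. The number of open ones is binomial with mean at least $cm_n^{3/4}$. It is less than $s_{n+1}$ with probability at most $\exp(-cm_n^{3/4})$.

Thus there are constants $\gamma>0$ and $m_*$ such that step $n$ fails with conditional probability at most $\exp(-m_n^\gamma)$ whenever $m_n\ge m_*$. Different steps use disjoint edges, and each value of $m_n$ occurs at most $CN$ times. So all steps from $n_0=\lceil C_0Nm_*\rceil$ onward succeed with probability at least $e^{-CN}$.

To start, open the straight path from $(r_0,0)$ to $(r_{n_0},0)$ and a segment of $s_{n_0}$ points in $[r_{n_0}]$. This costs another factor $e^{-CN}$ and proves the first claim.

For the wedge, let constants depend on $N$, and put

$$Q_n=\{(D_N+l,D_N,\dots,D_N):0\le l\le\eta n\}.$$

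Let $\operatorname{ht}(z)\ge n/2$ and $h,t\in Q_n$. For small $\eta$ and large $n$, the connection from $(z,h)$ to $(z,t)$ in Lemma 4.2(b) uses heights at least $n/4$ and lattice points of $\mathbb N^d$ with norm at most $n/4$. It therefore lies in $W$. Consequently, with probability at least $c_N/2$, the point $(z,h)$ is connected in this way to at least $c_N|Q_n|/2$ points of $\{z\}\times Q_n$.

Now run the same steps with $m_n=\lfloor c_N\eta n/2\rfloor$ and $V\subseteq\{r_n\}\times Q_n$. They stay in $W$, and their failure probabilities are summable. ∎

*Proof of Theorem 1.1 and of positivity in Theorem 1.2(a).* Let $p>p_u$. At some parameter at most $p$ there is a unique infinite cluster in $T\times\mathbb Z^d$. By the Harris inequality, connection probabilities are then bounded below, so $G_T^p(x,x)=\infty$. Hence $p_N\le p$ for some $N$. Proposition 4.1 shows that $W$ percolates at $p$ and that $\theta(p)>0$. We showed in Section 3.3 that $\theta(p_u)=0$. ∎

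### 4.2. Descending and returning

Fix $L$. In a rooted $b$-ary tree, a *block of generation $i$* is a pair $(a,a')$, where $a$ has depth $(i-1)L$ and $a'$ is a descendant of $a$ at depth $iL$. Its edges are those over the subtree of $a$ that are not over the subtree of $a'$. Blocks along a line of descent have disjoint edge sets.

**Lemma 4.3 (Second-moment bound for returns).** *Let $\sigma,\nu\in(0,1]$ and $j=j_0+n$, where $b^L\sigma\ge2$ and $j_0\ge(n+1)\log_2(2/\nu)$. Put $\sigma_i=\sigma$ for $i\le j_0$ and $\sigma_i=\nu$ for $j_0<i\le j$. Consider percolation on $B_M\times\Lambda$ with $M\ge jL$ and $\Lambda\subseteq\mathbb Z^d$. Let $U_0,\dots,U_j\subseteq\Lambda$, with $U_j=\{0\}$.*

*Suppose that, for each block $(a,a')$ of generation $i\le j$ and each $h\in U_i$, with probability at least $\sigma_i$ the edges of the block realize both*

$$(a,0)\leftrightarrow(a',0)\qquad\text{and}\qquad(a',h)\leftrightarrow\{a\}\times U_{i-1}.$$

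*Then $(o,0)\leftrightarrow\{o\}\times U_0$ with probability at least $\sigma^2/3$.*

*Proof.* For each $z$ at depth $jL$, test the blocks above $z$ from the bottom up, starting with $h_j=0$. At generation $i$, check the stated event with $h=h_i$. Thin it by an independent coin, so that the test is passed with probability exactly $\sigma_i$. If it is passed, let $h_{i-1}\in U_{i-1}$ be a point reached.

Let $X$ count the vertices $z$ that pass all tests. Then $X>0$ implies the desired connection, and $\mathbb EX=\prod_i(b^L\sigma_i)$.

Suppose that $z$ and $z'$ share exactly $i<j$ blocks. Their tests in generations above $i+1$ use disjoint subtrees. The tests of $z$ in generations at most $i$ use further independent edges. Ignoring the remaining tests, both vertices pass with probability at most $\prod_{l\le i}\sigma_l\prod_{l>i+1}\sigma_l^2$. With $\sigma_{j+1}=1$, this gives

$$\frac{\mathbb EX^2}{(\mathbb EX)^2}\le\sum_{i=0}^j\sigma_{i+1}^{-2}\prod_{l\le i}(b^L\sigma_l)^{-1}\le2\sigma^{-2}+(n+1)2^{-j_0}\nu^{-n-1}\le3\sigma^{-2}.$$

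The Cauchy–Schwarz inequality completes the proof. ∎

*Proof of Lemma 4.2.* (a) Take $L$ to be a large multiple of $L_0!$, independent of $N$. Truncate the side branches of a block at depth $2N+D$. Let $Y\subseteq\mathbb Z$ be the set of first coordinates of the points of $[a]$ reached from $(a',0)$ in the truncated block. By (3.2) and supermultiplicativity,

$$\mathbb P(Y\ne\varnothing)\ge q:=e^{-(\kappa-\delta)L}.$$

By Lemma 3.2(a), the event $(a,0)\leftrightarrow(a',0)$ has probability at least $q'=ce^{-(\kappa+\delta/2)L}$, using side branches of bounded depth. Since $e^{2\kappa}=b$, we can fix $L$ so that $\sigma=qq'/4$ satisfies $b^L\sigma\ge2$.

Let $R$ be the least positive integer with $\mathbb P(Y\cap[-R,R]\ne\varnothing)\ge q/2$. By symmetry, $Y$ meets each of $[0,R]$ and $[-R,0]$ with probability at least $q/4$. We claim also that

$$\mathbb P(R\in Y)\ge e^{-CN}.\tag{4.1}$$

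This is clear if $R=1$. Otherwise, minimality and symmetry show that the cluster reaches the hyperplane $\{h_1=R\}$ with probability at least $q/4$. This event, and a point of first arrival, are determined by the edges having an endpoint in $\{h_1<R\}$. The straight path from that point to $[a]$ consists of at most $L+2N+D$ other edges. This proves (4.1).

For $t\ge1$, apply Lemma 4.3 with $n=3t$ and

$$U_i=\{h:|h_1-3tR|\le R\}\quad(i<j_0),\qquad U_i=\{h:h_1=(j-i)R\}\quad(j_0\le i\le j).$$

In generations $i\le j_0$, we ask for a displacement of size at most $R$ directed toward $3tR$. By the Harris inequality, the hypothesis holds with $\sigma$ there. In the other generations it holds with $\nu=e^{-CN}$, by (4.1) and the Harris inequality. Thus depth $CNt$ suffices to connect $(o,0)$ to the window $\{o\}\times\{|h_1-3tR|\le R\}$ with probability at least $c$.

These windows are disjoint. Among the first $m'$ of them, the number reached has mean at least $cm'$ and is at most $m'$. It is therefore at least $cm'/2$ with probability at least $c/2$. Take $m'=\lceil2m/c\rceil$.

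(b) By (3.2), Lemma 3.2(a) applies at $p_N$ with $a=\kappa-\delta/2$, with constants depending on $N$. By the Harris inequality, flat crossings of a block at positions $0$ and $t$ both occur with probability at least $\sigma=c(N)e^{-(2\kappa-\delta)L}$. For large $L$, we have $b^L\sigma\ge2$. Apply Lemma 4.3 with $U_i=\{t\}$ for $i<j$, $n=1$ and $\nu=p^{L+|t|}$. ∎

## 5. A quadratic differential inequality

From now on, $d\ge3$. In this section $S$ is a tame tree, and we drop it from subscripts. Let $\partial_uG(x,y)$ be the sum, over $h$ and over the edges $e$ inside $[u]$, of the probability that $e$ is pivotal for $(x,0)\leftrightarrow(y,h)$. Suppose that the edge parameters in a set of fibers are raised at unit speed. Russo's formula, applied to finite sets of edges, bounds the lower right derivative of $G(x,y)$ below by the sum of $\partial_uG(x,y)$ over those fibers.

**Proposition 5.1 (Riccati inequality).** *For every tame $S$ and all $x,y,u\in S$,*

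$$\partial_uG(x,y)\ge c\,G(x,u)G(u,y).$$

The assumption on $d$ enters only through the following lemma.

**Lemma 5.2 (Anti-concentration of the endpoint).** *For every tame $S$ and all $x,y\in S$,*

$$\sup_h\tau(x,y;h)\le C(1+|x-y|)^{-5/4}\,G(x,y).$$

### 5.1. Opening the triangle

*Proof of Proposition 5.1 subject to Lemma 5.2.* For $s\in\mathbb Z^d$, let

$$Q(s)=\sum_{a,h}\mathbb P\big((x,0)\leftrightarrow(u,a),\ (u,a+s)\leftrightarrow(y,h),\ (x,0)\not\leftrightarrow(y,h)\big).$$

On this event, open one by one the edges of a fixed shortest lattice path from $a$ to $a+s$ in $[u]$. One of them is pivotal when it is opened. Hence $Q(s)\le C(s)\,\partial_uG(x,y)$.

We bound $Q(s)$ below as in [1]. Condition on the cluster $K$ of $(x,0)$. The second connection must avoid $K$, and by the BK inequality this lowers its probability by at most the sum, over vertices of $K$, of the product of the two connection probabilities through that vertex. Applying the tree-graph inequality to $K$ gives

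$$Q(s)\ge G(x,u)G(u,y)-\sum_{w,z\in S}G(x,w)G(z,y)\,(\tau_{wu}*\tau_{uz}*\tau_{zw})(s),\tag{5.1}$$

where $\tau_{wu}=\tau(w,u;\cdot)$ and the convolution is on $\mathbb Z^d$.

By Lemma 5.2, the average of this convolution over $s\in\Lambda_R$ is at most

$$\alpha_R(|w-u|)\,G(w,u)G(u,z)G(z,w),\qquad\alpha_R(k)=\min\{C(1+k)^{-5/4},|\Lambda_R|^{-1}\}.$$

By (2.1) and Lemma 2.3, $G(x,w)G(w,u)\le C\rho^{2|w-[x,u]|}G(x,u)$, and the analogous bound holds for $z$. So the averaged error in (5.1), divided by $G(x,u)G(u,y)$, is at most

$$C\sum_w\alpha_R(|w-u|)\,\rho^{2|w-[x,u]|}\sum_z\rho^{2|z-[u,y]|+|w-z|}.$$

Project $z$ onto the subtree spanned by $u,y,w$. By (2.5), the inner sum is at most $C\rho^{|w-[u,y]|}$. Next project $w$ onto $[x,u]\cup[u,y]$. Since $\alpha_R$ is non-increasing, (2.5) bounds the whole expression by $C\sum_k\alpha_R(k)$.

For a large constant $R$, this is at most $1/2$. Some $s\in\Lambda_R$ therefore has $Q(s)\ge G(x,u)G(u,y)/2$. ∎

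### 5.2. Kinks and the proof of Lemma 5.2

Write $x=v_0$ and $y=v_k$. Let $K$ be the cluster of $(x,0)$, viewed as a subgraph. It is almost surely finite. Define a probability measure $\mathbb P^*$ on pairs $(K,h)$ with $(y,h)\in K$, by giving each pair the percolation probability of $K$ divided by $G(x,y)$. Under $\mathbb P^*$, the endpoint $h$ has law $\tau(x,y;\cdot)/G(x,y)$. Up to translation, $\mathbb P^*$ is symmetric in $x$ and $y$.

A level $i\in[1,k-1]$ is a *kink* if, for some $a\in\mathbb Z^d$ and some unit vector $e$, the only vertices of $K$ at level $i$ are $(v_i,a)$ and $(v_i,a+e)$, and

$$K\cap[v_{i-1}]=\{(v_{i-1},a)\},\qquad K\cap[v_{i+1}]=\{(v_{i+1},a+e)\}.$$

Let $q(\ell)$ be the supremum of $\mathbb P^*(\text{no kink in }I)$ over tame $S$, pairs $x,y\in S$, and intervals $I\subseteq[1,k-1]$ of $\ell$ levels.

**Lemma 5.3 (Kinks are frequent).** *The function $q(\ell)$ decays faster than every power of $\ell$.*

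*Proof of Lemma 5.2 subject to Lemma 5.3.* Change the direction $e$ at a kink, and translate everything at higher levels accordingly. This preserves the set of kinks. It also preserves the numbers of open edges and closed boundary edges of each type, and hence the weight of $(K,h)$. So, given the kinks and the pieces between them up to translation, the directions are independent and uniform. If there are $n$ kinks, $h$ is a fixed vector plus an $n$-step simple random walk, whose point probabilities are at most $Cn^{-3/2}$.

Divide $[1,k-1]$ into intervals of length $\ell=\lceil k^{1/6}\rceil$. For large $k$ there are at least $ck^{5/6}$ kinks, except with probability $kq(\ell)$. Thus every value of $h$ has probability at most $Ck^{-5/4}+kq(\ell)$. ∎

*Proof of Lemma 5.3.* For $0\le j<k$, let $K^-$ be the cluster of $(x,0)$ over $S[-\infty,j]$, and let $K^+$ be the cluster of $(y,h)$ over $S[j+1,\infty]$. Let $\mathbb P_-^*$ and $\mathbb P_+^*$ be the analogues of $\mathbb P^*$ for the pairs $(x,v_j)$ and $(y,v_{j+1})$ in these two trees. By (2.1) and Lemma 2.3, for $j<j'\le\min\{j+4,k\}$,

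$$cG(x,y)\le G_{S[-\infty,j]}(x,v_j)\,G_{S[j',\infty]}(v_{j'},y)\le CG(x,y).\tag{5.2}$$

*Step 1: Backtracking is rare.* We claim that, for $0\le i<j$,

$$\mathbb P^*(K\text{ and }K^-\text{ differ at a level}\le i)\le C\rho^{j-i}.\tag{5.3}$$

On this event there is a point of $(K\setminus K^-)\cap[v_i]$. Every open path from $(x,0)$ to it visits $[v_j]$. Join this point, $(x,0)$ and $(y,h)$ by three edge-disjoint paths meeting over some $z$. By the BK inequality, $G(x,y)$ times the probability in (5.3) is at most

$$\sum_zG(z,y)\big[G(x,v_j)G(v_j,z)G(z,v_i)+G(x,z)G(z,v_j)G(v_j,v_i)\big].$$

Suppose that $z$ projects to $v_l\in[x,y]$ at distance $r$. By (2.1) and Lemma 2.3, considering $l\le j$ and $l>j$ separately, each of the two products is at most $CG(x,y)\rho^{3r+|l-j|+j-i}$. Summing with (2.5) proves (5.3). The symmetric estimate holds for $K^+$.

*Step 2: Decoupling.* For translation-invariant properties $E^-$ of $K^-$ and $E^+$ of $K^+$, we claim that

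$$\mathbb P^*(E^-\cap E^+)\le C\,\mathbb P_-^*(E^-)\,\mathbb P_+^*(E^+).\tag{5.4}$$

Under the percolation measure, $K^-$ and $K^+$ are independent. If $(x,0)\leftrightarrow(y,h)$, then some point of $K^-\cap[v_j]$ is joined to some point of $K^+\cap[v_{j+1}]$ by a path whose edges are not revealed in exploring the two clusters. Bound its conditional probability by $\tau$, and sum over the two points and over $h$. Since $G(v_j,v_{j+1})\le A$, the claim follows from (5.2).

*Step 3: $q(\ell)\to0$.* Let $I=[s,s+\ell-1]$ and fix $m$. For $s+m+1\le j\le s+\ell-4$, let $E_j$ be the event that $K^-$ has no kink in $[s,j-m-1]$, and put $u_j=\mathbb P_-^*(E_j)$. By (5.3) and (5.4),

$$\mathbb P^*(\text{no kink in }I)\le Cu_j+C\rho^m.\tag{5.5}$$

Consider the configurations with the following properties.

1. The event $E_j$ holds, and exactly one edge from $K^-$ to level $j+1$ is open, at position $a$ say.
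2. This edge continues by an open path through $(v_{j+1},a)$, $(v_{j+2},a)$, $(v_{j+2},a+e_1)$ and $(v_{j+3},a+e_1)$ to $(v_{j+4},a+e_1)$. All other edges at the first four of these vertices are closed.
3. The cluster of $(v_{j+4},a+e_1)$ over $S[j+4,\infty]$ contains $(y,h)$ and has no other open edge to level $j+3$.

In such a configuration the first kink in $I$ lies in $[j-m,j+2]$.

Each edge is closed with probability at least $1/A$. So the closures in items 1 and 3 each cost a factor at least $A^{-Z}$, where $Z$ is the number of points of the relevant cluster in $[v_j]$ or $[v_{j+4}]$. Under the corresponding size-biased law, $Z$ has mean at most $C$, by Lemma 2.3. Jensen's inequality, applied conditionally on $E_j$ for the first cluster, and (5.2) give

$$\mathbb P^*\big(\text{the first kink in }I\text{ lies in }[j-m,j+2]\big)\ge c\,u_jA^{-C/u_j}.$$

The left sides sum over $j$ to at most $m+3$. Hence $\min_ju_j\to0$ as $\ell\to\infty$, uniformly in $S,x,y,I$. By (5.5), $\limsup_\ell q(\ell)\le C\rho^m$, and $m$ is arbitrary.

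*Step 4: Self-improvement.* In an interval of $5\ell$ levels, consider its first $\ell$ and its last $\ell$ levels, and take $j$ in the middle. For $\ell\ge2$, Steps 1 and 2 give

$$q(5\ell)\le Cq(\ell)^2+C\rho^\ell.$$

Thus $f(\ell)=q(\ell)+\rho^{\ell/2}$ satisfies $f(5\ell)\le C'f(\ell)^2$. By Step 3, there is $\ell_0$ with $C'f(\ell_0)\le1/2$. Then $C'f(5^i\ell_0)\le2^{-2^i}$ for all $i$. Since $q$ is non-increasing, the lemma follows. ∎

## 6. The lower bound and the critical susceptibility

Let $\lambda_N(p)$ be the largest eigenvalue of the symmetric matrix $G_{B_N}^p$. The last ingredient is its size at $p_u$.

**Proposition 6.1 (Critical eigenvalue).** *For $N\ge8$, $\lambda_N(p_u)\ge cN^2$.*

*Proof of Theorem 1.2(b) subject to Proposition 6.1.* On $[p_u,p_N]$ the tree $B_N$ is tame. Sum Proposition 5.1 over $u$, and test against the nonnegative top eigenvector. This shows that the lower right derivative of $\lambda_N$ is at least $c\lambda_N^2$. Integrating the resulting bound for $-1/\lambda_N$ gives

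$$p_N-p_u\le\frac{C}{\lambda_N(p_u)}\le\frac{C}{N^2}.$$

Taking $N=\lceil\sqrt{C/\varepsilon}\rceil$, Proposition 4.1 yields $\theta(p_u+\varepsilon)\ge\theta(p_N)\ge e^{-C'/\sqrt\varepsilon}$. ∎

### 6.1. Growing the tree by one generation

We now work at $p_u$. Regard $B_R\subset B_{R+1}$ as having a common root $o$, and write $G_R=G_{B_R}$. For $0\le i,j\le R$, put

$$g_R(i,j)=b^{-(i+j)/2}\sum_{|x|=i,\,|y|=j}G_R(x,y).$$

This is the matrix of $G_R$ on radial functions, in an orthonormal basis.

In $B_{R+1}\times\mathbb Z^d$, raise the parameter of the edges inside the fibers of depth $R+1$ from $p_u/2$ to $p_u$. The tree is tame throughout, and its matrix $G$ dominates $G_R$ on $B_R$. Also $G(x,u)\ge p_uG_R(x,z)$ when $u$ is a child of a vertex $z$ of depth $R$. Proposition 5.1 therefore gives

$$G_{R+1}(x,y)-G_R(x,y)\ge c\sum_{|z|=R}G_R(x,z)G_R(z,y).$$

Summing over $x$ and $y$ and using radial symmetry, we obtain

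$$g_{R+1}(i,j)-g_R(i,j)\ge c\,g_R(i,R)\,g_R(j,R).\tag{6.1}$$

*Proof of Proposition 6.1.* We first show that, for $R\ge1$ and $0\le i\le R$,

$$g_R(i,0)+g_R(i,R)\ge b^{-1/2}.\tag{6.2}$$

Place $x\in T$ at depth $i$ in a copy $S$ of $B_R$. Cut a path from $(x,0)$ at its first exit from $S$, which is above the root or below a leaf. For $p<p_u$, the BK inequality gives

$$\|G_T^p\|\le\|G_S^{p_u}\|+\sqrt b\,\big(g_R(i,0)+g_R(i,R)\big)\,\|G_T^p\|.$$

If (6.2) failed, $\|G_T^p\|$ would stay bounded as $p\uparrow p_u$. This contradicts $\|G_T^{p_u}\|=\infty$.

Let $n=\lfloor N/8\rfloor$ and $c_1=b^{-1/2}/2$. There are two cases.

*Case 1: $g_R(i,R)\ge c_1$ for all $i\in[3n,4n]$ and $R\in[4n,8n)$.* Summing (6.1) over $R$ gives $g_N(i,j)\ge cn$ for all $i,j\in[3n,4n]$.

*Case 2: this fails for some such $i$ and $R$.* By (6.2), $G_N(o,x)\ge c_1b^{-i/2}$ for all $x$ at depth $i\ge3n$. Let $u$ be an ancestor of $v$, with $|v|\le2n$, and choose such an $x$ below $v$. Since

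$$G_N(o,x)\le G_N(o,u)G_N(u,v)G_N(v,x),$$

the bound (3.3) gives $G_N(u,v)\ge cb^{-|u-v|/2}$. By Lemma 2.3, applied at the last common ancestor, this holds for all $u,v$ of depth at most $2n$.

Now let $i',j'\in[n,2n]$ and $l<n$. At least $b^{i'+j'-l}/2$ pairs at depths $i',j'$ have their last common ancestor at depth $l$. Together they contribute at least $c$ to $g_N(i',j')$. Hence $g_N(i',j')\ge cn$.

In both cases the nonnegative matrix $g_N$ has a principal block of size $n+1$ with entries at least $cn$. Thus $\lambda_N(p_u)\ge cn^2$. ∎

### 6.2. Proof of Theorem 1.3

Put $w_R=g_R(0,R)$. Since $g_R(0,0)\le A$, (6.1) with $i=j=0$ gives $\sum_Rw_R^2<\infty$.

Let $x\in B_R$ have height $n$, and let $z$ be a leaf below $x$. Lemma 3.2(b) with $a=\frac34\log b$ and the Harris inequality give

$$b^{-R/2}w_R=G_R(o,z)\ge cb^{-3n/4}G_R(o,x).$$

There are $b^{R-n}$ vertices of height $n$. Therefore

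$$G_R(o,x)\le Cb^{3n/4-R/2}w_R,\qquad\sum_{y\in B_R}G_R(o,y)\le Cb^{R/2}w_R.$$

For a finite path from $(r_n,0)$ in $\mathcal C\times\mathbb Z^d$, let $R\ge n$ be the largest index such that the path visits $[r_R]$. The path then lies over $B_R$. Splitting it at $[r_R]$ gives

$$\mathbb E_{p_u}|K(r_n,0)|\le\sum_{R\ge n}G_R(r_n,r_R)\sum_{y\in B_R}G_R(r_R,y)\le Cb^{3n/4}\sum_Rw_R^2.$$

Hence $\chi(p_u)\le C\sum_nb^{-n/4}<\infty$. ∎
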